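# Sharp identifiability and sharp analysis of EM for mixtures of Bradley–Terry models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mixture of $k$ Bradley–Terry–Luce models on $d$ items when every comparison comes from a new, anonymous user. For every $k\ge2$, we prove that the mixture is generically identifiable if and only if $d\ge 2k+1$. Previously, only the case $k=2$ was known. We then give a polynomial-time algorithm that learns the mixture from $N\gg d\log d$ comparisons of random pairs, for fixed $k$ and bounded scores with a limiting density. It computes an initialization from the data and runs a box-constrained EM iteration, which converges linearly. The limit has entrywise error $O(\sqrt{d\log d/N})$. Its squared $\ell_2$ error attains the optimal constant, namely that of an oracle who estimates each item knowing all the other parameters.

## 1 Introduction

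Mixtures of Bradley–Terry–Luce (BTL) models are a standard description of populations with heterogeneous preferences. There are $d$ items and $k$ types of users. Type $\ell$ has weight $w_\ell$ and gives item $i$ the score $\theta_i^\ell$. With $s(t)=1/(1+e^{-t})$ and $\theta_i=(\theta_i^1,\dots,\theta_i^k)$, a random user prefers $i$ to $j$ with probability

$$P_{ij}=F_w(\theta_i,\theta_j),\qquad F_w(x,b):=\sum_{\ell=1}^k w_\ell\, s(x^\ell-b^\ell).\tag{1}$$

We consider anonymous data, in which no two comparisons are known to come from the same type. The goal is to recover $w$ and $\theta$.

Dhawan, Mao and Pananjady (2023) studied a linear prototype of this problem, in which one observes $\pm(\theta_i-\theta_j)$ plus Gaussian noise. They proved that EM converges locally and attains the sharp $\ell_2$ error at low noise. They left open identifiability with more components, and the analysis of EM for binary responses. Model (1) combines both questions: it is the law of the signs of the responses in their $k$-component model when the noise is logistic.

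Most guarantees for ranking mixtures need richer data. They use several comparisons from one user (Oh and Shah, 2014; Wu et al., 2015), rankings (Zhao, Piech and Xia, 2016; Nguyen and Zhang, 2023), or choices among three items (Chierichetti, Kumar and Tomkins, 2018; Tang, 2020). For model (1), Zhang, Zhang, Loh and Liang (2022) proved generic identifiability when $k=2$ and $d\ge5$, using a Gröbner basis computation. The survey of Fang, Han, Luo and Xu (2026) reports no result for larger $k$, and describes estimation methods for these mixtures as mostly empirical. We know of no earlier estimation guarantee from $o(d^2)$ anonymous comparisons of random pairs, even for $k=2$.

### 1.1 Contributions and organization

First, we determine the identifiability threshold for every $k$. Second, we give a polynomial-time algorithm that needs no warm start and uses a nearly minimal number of comparisons. Third, we show that its error has the optimal constant. No low-noise condition is needed, although a single comparison never reveals the type of its user.

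Section 2 gives the assumptions and the algorithm, and Section 3 states the results. Section 4 discusses their scope. Section 5 outlines the proofs, which are in Section 6.

### 1.2 Notation

The matrix $\theta\in\mathbb R^{d\times k}$ has rows $\theta_i$, columns $\theta^\ell$, and mean row $\bar\theta$. The probability simplex in $\mathbb R^k$ is $\Delta$, with relative interior $\Delta^\circ$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\infty$ for the largest absolute entry. For $\xi=(\theta,w)$ we use the norm $\|\xi\|^2=\|\theta\|_F^2+d|w|^2$. Gradients and Hessians in $\xi$ are taken in this norm, along the affine space $\sum_\ell w_\ell=1$. For matrices, $\|\cdot\|$ is the operator norm. "With high probability" (w.h.p.) means with probability tending to one as $d\to\infty$. Throughout,

$$\varepsilon:=\sqrt{d\log d/N},\qquad m:=2k+1 .$$

## 2 Background and problem formulation

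Two parameters are *equivalent* if they differ by relabeling the components and adding a constant to each column $\theta^\ell$. We call $(w,\theta)\in\Delta^\circ\times\mathbb R^{d\times k}$ *identifiable* if every $(w',\theta')\in\Delta\times\mathbb R^{d\times k}$ with the same matrix $P$ is equivalent to it.

For estimation, let $\xi^*=(\theta^*,w^*)$ be the truth and $P^*$ its matrix. We observe $N$ independent comparisons. In the $r$th, a uniformly random pair is compared according to $P^*$, and we record the winner $i_r$ and the loser $j_r$.

**Assumption 1.** The number $k\ge2$, the bound $B$ and the weights $w^*\in\Delta^\circ$ are fixed, and $k$ and $B$ are known. The rows $\theta_i^*$ lie in $[-B,B]^k$ and sum to zero. As $d\to\infty$, their empirical distribution converges weakly to a law $\mu$ with a Lebesgue density, and $N/(d\log d)\to\infty$.

For example, centered i.i.d. rows from any density with bounded support satisfy the conditions on $\theta^*$ almost surely. The scores that different types give to an item may be correlated, and the weights may be equal.

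For $a=(a_1,\dots,a_m)\in(\mathbb R^k)^m$, put $G_{w,a}(x)=(F_w(x,a_j))_{j\le m}$. The algorithm has one tuning parameter $\rho>0$. All its grids have mesh $1/\log d$.

1. **Spectral step.** With $N'=\lfloor N/2\rfloor$, form $Y=\frac12I+\binom d2\frac1{N'}\sum_{r\le N'}e_{i_r}e_{j_r}^\top$. Let $\hat P$ be its best approximation of rank at most $\lceil1/\varepsilon\rceil$.

2. **Anchors.** Draw $A_1,\dots,A_m$ independently and uniformly from $[d]$. Over grid points $w\in\Delta$ and $a_j,x_i\in[-B,B]^k$, minimize
$$\sum_{i=1}^d\big|(\hat P_{iA_j})_{j\le m}-G_{w,a}(x_i)\big|^2 .$$
Let $w^{(0)}$ be the minimizing weights, and put $\theta'_i=x_i-\bar x$.

3. **Refitting.** For each $i$, let $\theta_i^{(0)}$ minimize $\sum(y-F_{w^{(0)}}(x,\theta'_j))^2$ over grid points $x\in[-B,B]^k$. The sum runs over the comparisons $r>N'$ involving $i$, where $j$ is the opponent and $y$ indicates that $i$ won.

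4. **EM.** Let $\mathcal B=\{\xi:\|\xi-\xi^{(0)}\|_\infty\le\rho,\ w\in\Delta\}$. Given $\xi^{(t)}$, compute the posterior probabilities $q_{r\ell}\propto w_\ell\, s(\theta_{i_r}^\ell-\theta_{j_r}^\ell)$ at $\xi^{(t)}$. Let $\xi^{(t+1)}$ minimize over $\mathcal B$ the convex function
$$-\frac dN\sum_{r=1}^N\sum_{\ell=1}^k q_{r\ell}\log\big(w_\ell\, s(\theta^\ell_{i_r}-\theta^\ell_{j_r})\big)+\frac d2|\bar\theta|^2 .$$

The last term only fixes the additive constants. Once $(w,a)$ is fixed, Step 2 separates over $i$, so it takes time $d(\log d)^{O(k^2)}$.

## 3 Main results

**Theorem 1.** *Let $k\ge2$.*

*(a) If $d\ge2k+1$, then almost every $(w,\theta)$ is identifiable. The fewer than $2kd$ probabilities $P_{ij}$ with $i\le2k$ and $i<j$ already suffice.*

*(b) If $d\le2k$, then almost no $(w,\theta)$ is identifiable.*

*(c) If $d\ge3k+1$, then for every $w\in\Delta^\circ$, the parameter $(w,\theta)$ is identifiable for almost every $\theta$.*

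At $d=2k+1$ there are $kd$ probabilities and $kd-1$ parameters, so a single spare equation removes all competing solutions. Part (c) covers prescribed weights, such as uniform ones, and still allows the competitor to have any weights.

**Theorem 2.** *Under Assumption 1, there are $\rho_0,C>0$ and $\gamma\in(0,1)$, depending only on $(k,B,\mu,w^*)$, with the following property. For any fixed $\rho\in(0,\rho_0]$, w.h.p. and after relabeling the components, the EM iterates converge to a limit $\hat\xi=(\hat\theta,\hat w)$, and*

$$\|\xi^{(t)}-\hat\xi\|^2\le Cd\,\gamma^t\quad\text{for all }t\ge0,\qquad \|\hat\xi-\xi^*\|_\infty\le C\sqrt{\frac{d\log d}{N}} .$$

Thus $O(\log N)$ iterations suffice. The proof also shows that solving each M-step to accuracy $N^{-2}$ adds only $O(N^{-2})$ to the first bound. The whole algorithm therefore runs in polynomial time.

The sample size is optimal up to an arbitrarily slowly growing factor. Indeed, if $N\le 0.49\,d\log d$, then w.h.p. some item is never compared.

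To state the sharp error, define the information matrix of one comparison,

$$J(x):=\int\frac{\nabla_xF_{w^*}(x,b)\,\nabla_xF_{w^*}(x,b)^\top}{F_{w^*}(x,b)\,(1-F_{w^*}(x,b))}\,d\mu(b).$$

**Theorem 3.** *In the setting of Theorem 2,*

$$\|\hat\theta-\theta^*\|_F^2=(1+o_P(1))\,\frac{d^2}{2N}\int\operatorname{tr}J(x)^{-1}\,d\mu(x).$$

If all other parameters were revealed, the Fisher information for $\theta_i$ would be $\frac{2N}d(J(\theta_i^*)+o(1))$. The right-hand side is the sum of the resulting Cramér–Rao bounds. Appendix B shows that it is also a lower bound on the local minimax risk.

## 4 Discussion

Some genericity is unavoidable. An equal mixture of $\theta$ and $-\theta$ gives $P_{ij}=1/2$ for all pairs, whatever $\theta$ is. The symmetric model of Dhawan, Mao and Pananjady is of this exceptional kind, and it needs real-valued responses. Theorem 1 shows that such examples form a null set once $d\ge2k+1$.

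Our results have three limitations. The constants in Theorem 2 come from compactness arguments, so we obtain no explicit dependence on $k$ or $\mu$. We analyze EM within a box around the initialization, and not the unconstrained iteration. We also do not claim that the error bound for the weights is optimal. A natural next question is which sparse comparison graphs give generic identifiability.

## 5 Proof techniques

### 5.1 Stresses

A *stress* is a normal vector to the set of matrices $P$. It defines an energy for which every component is a critical point. If these critical points are nondegenerate, the components are unique. This principle is due to Chiantini and Ciliberto (2002, 2006) for secant varieties, and it parallels the stress criterion of Connelly (2005) in rigidity theory. Cruickshank et al. (2023) and Sugiyama and Tanigawa (2024) apply it to other pairwise measurements. We include a short proof for our setting.

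The main work is to find a nondegenerate stress for every $k$ at the exact threshold. We move one component to complex scores at which all comparisons with one item approach a pole of $s$. The Hessian then becomes diagonal to leading order.

### 5.2 Anchors

The image of $G_{w,a}$ is a sum of $k$ curves, that is, a translation manifold in the sense of Lie. We show that this manifold determines $(w,a)$. The spectral step, which is in the spirit of Chatterjee (2015), supplies approximate points on it. This reduces the nonconvex part of the problem to a search in bounded dimension.

### 5.3 Local analysis

Averaging the identifiability result over small sets of items bounds the Fisher information from below. The negative log-likelihood is then strongly convex on an $\ell_\infty$ ball of constant radius. We conclude with a standard majorization argument (Mairal, 2013) and a leave-one-out argument in the style of Chen, Fan, Ma and Wang (2019).

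## 6 Analysis

Constants $c,C>0$ may change from line to line. They depend only on $(k,B,\mu,w^*)$.

### 6.1 Preliminaries

*Generic* means outside the zero set of a nonzero real-analytic function. In the coordinates $e^{\theta_i^\ell}$, model (1) is rational. We use three standard facts of semialgebraic geometry in these coordinates (Bochnak, Coste and Roy, 1998).

- A semialgebraic set of positive measure has nonempty interior.
- A semialgebraic relation admits a semialgebraic selection, which is smooth on a dense open part of the interior of its domain.
- Projections do not increase dimension. A set with $p$-dimensional fibers over a $q$-dimensional base has dimension $p+q$.

Put $t=\theta/2$ and $\tau(t^\ell)=(\tanh(t_i^\ell-t_j^\ell))_{i<j}$. Then $(2P_{ij}-1)_{i<j}=\sum_\ell w_\ell\tau(t^\ell)$. For a skew-symmetric array $\omega$ and a vector $u\in\mathbb R^d$, define

$$E_\omega(u)=\sum_{i<j}\omega_{ij}\tanh(u_i-u_j),\qquad(\operatorname{div}\omega)_i=\sum_j\omega_{ij}.$$

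The derivatives $\partial_iE_\omega(u)=\sum_j\omega_{ij}\operatorname{sech}^2(u_i-u_j)$ sum to zero over $i$. Let $M$ be the matrix with rows $\tau(t^\ell)$ and $\partial_i\tau(t^\ell)$, for $\ell\le k$ and all items $i$ but one. It is square when $d=2k+1$.

### 6.2 A nondegenerate stress

**Proposition 1.** *Let $k\ge1$ and $d=2k+1$. For generic $t^1,\dots,t^k$:*

*(i) $M$ is invertible.*

*(ii) Let $\omega$ be the unique solution of $E_\omega(t^\ell)=1$ and $\nabla E_\omega(t^\ell)=0$ for all $\ell$. Then every Hessian $\nabla^2E_\omega(t^\ell)$ has rank $d-1$.*

*Proof.* The determinants involved are rational functions of $e^{2t}$, so it suffices to show that each is nonzero at one complex point. By symmetry among the components, it suffices to treat $\ell=k$ in (ii). We use induction on $k$; the argument below needs no hypothesis when $k=1$.

Label the items $0,1,\dots,n$, where $n=2k$. Write $\omega^\circ$ for the restriction of $\omega$ to the items $1,\dots,n$, write $E^\circ$ for its energy, and put $\beta_j=\omega_{j0}$. Fix generic $t^1,\dots,t^{k-1}$.

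**Part I: The first $k-1$ components.** Let

$$\Omega=\{\omega^\circ:E^\circ(t^\ell)=0\text{ and }\nabla E^\circ(t^\ell)=0\text{ for all }\ell<k\}.$$

We claim that $\dim\Omega=k$ and that $\operatorname{div}$ is injective on $\Omega$.

The $k-1$ equations $\partial_nE^\circ(t^\ell)=0$ involve only pairs containing item $n$. They are independent, because their coefficients $\operatorname{sech}^2(t_n^\ell-t_j^\ell)$ can be varied separately. On arrays supported on the items $1,\dots,n-1$, the functionals $E^\circ(t^\ell)$ and $\partial_jE^\circ(t^\ell)$, $j\le n-2$, are independent by (i) for $k-1$. The system is block triangular, so its rank is $(k-1)n$. Hence $\dim\Omega=\binom n2-(k-1)n=k$.

For injectivity, it suffices to find one choice of $t^1,\dots,t^{k-1}$ for which the equations $\nabla E^\circ(t^\ell)=0$, $\ell<k$, and $\operatorname{div}\omega^\circ=0$ force $\omega^\circ=0$. By Walecki's classical construction, the edges of $K_{2k}$ split into $k$ Hamiltonian paths. Let $t_j^\ell$ be $R$ times the position of $j$ on path $\ell$.

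Sum the equations $\partial_jE^\circ(t^\ell)=0$ over the first $p$ vertices of path $\ell$, and divide by $\operatorname{sech}^2R$. As $R\to\infty$, this equation converges to the condition that $\omega^\circ$ vanishes on the $p$th edge of that path. In the limiting system, $\omega^\circ$ is therefore supported on the last path and has zero divergence, so it is zero. Injectivity persists for large $R$, which proves the claim.

**Part II: The last component.** Take $t_0^k=\mathrm i\pi/2$ and $t_j^k=\lambda\eta_j$ for $j\ge 1$, where all $\eta_j\neq0$ and $\lambda\to0$. Then

$$E_\omega(t^k)=\sum_{1\le i<j\le n}\omega_{ij}\tanh(\lambda(\eta_i-\eta_j))+\sum_{j=1}^n\beta_j\coth(\lambda\eta_j).$$

The equations $\nabla E_\omega(t^k)=0$ are equivalent to

$$\beta_j=\sinh^2(\lambda\eta_j)\sum_{i=1}^n\omega_{ji}\operatorname{sech}^2(\lambda(\eta_j-\eta_i))=\lambda^2\eta_j^2(\operatorname{div}\omega^\circ)_j+O(\lambda^4|\omega^\circ|).\tag{2}$$

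Substitute (2) into the remaining rows of $M$, and put $c_{\ell j}=\operatorname{sech}^2(t_j^\ell-t_0^\ell)$. After rescaling, these rows converge as linear functionals of $\omega^\circ$. For $\ell<k$ and $1\le j\le n-1$,

$$E_\omega(t^\ell)\to E^\circ(t^\ell),\qquad\partial_jE_\omega(t^\ell)\to\partial_jE^\circ(t^\ell),$$

$$-\lambda^{-2}\partial_0E_\omega(t^\ell)\to\sum_{i=1}^n\eta_i^2c_{\ell i}(\operatorname{div}\omega^\circ)_i,\qquad(2\lambda)^{-1}E_\omega(t^k)\to\langle\eta,\operatorname{div}\omega^\circ\rangle.\tag{3}$$

In the last limit, each of the two sums in $E_\omega(t^k)$ contributes $\lambda\langle\eta,\operatorname{div}\omega^\circ\rangle$ to leading order.

The limiting square system is invertible if the $k$ functionals in (3) are independent on $\Omega$. By Part I, $\operatorname{div}\Omega$ is a $k$-dimensional subspace of $\mathbb R^n$. Let $p_S$, $|S|=k$, be the maximal minors of a basis of it; they are not all zero. By the Cauchy–Binet formula, the relevant determinant is

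$$\sum_{|S|=k}\ \sum_{j\in S}\pm\,p_S\,\det(c_{\ell i})_{\ell<k,\ i\in S\setminus j}\ \ \eta_j\prod_{i\in S\setminus j}\eta_i^2 .$$

The monomials in $\eta$ are distinct. The minors of $(c_{\ell i})$ are generically nonzero, since its entries can be varied separately. So the determinant is nonzero for generic $\eta$, and $M$ is invertible for small $\lambda$. This proves (i).

**Part III: The Hessian.** Rescale $\omega$ so that every $E_\omega(t^\ell)$ equals $2\lambda$. Then $\omega^\circ$ converges to the solution of the limiting system in which the last functional in (3) equals $1$ and all others vanish. Let $z\in\mathbb R^n$ be the divergence of that solution.

Each $z_j$ is a ratio of analytic functions of $(t^1,\dots,t^{k-1},\eta)$. Since $\langle\eta,z\rangle=1$, some $z_j$ is not identically zero. The limiting system is symmetric under permutations of $1,\dots,n$, so no $z_j$ is identically zero. Hence all $z_j$ are generically nonzero.

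By (2) and $\coth''(u)\sim2/u^3$, the Hessian in the variables $t_1^k,\dots,t_n^k$ satisfies

$$\lambda\,\nabla^2E_\omega(t^k)\to\operatorname{diag}(2z_j/\eta_j).$$

It is therefore invertible for small $\lambda$. ∎

**Proposition 2.** *If $d=2k+1$, then almost every $(w,\theta)$ is identifiable.*

*Proof.* Normalize $t_1^\ell=0$ for all $\ell$, and let $\Phi(w,t)=\sum_\ell w_\ell\tau(t^\ell)$. Suppose the claim fails. Then on some open set $U$ there is a smooth map $\psi(w,t)=(w',t')$, with $w'\in\Delta$, such that $\Phi\circ\psi=\Phi$ and $(w',t')$ is never equivalent to $(w,t)$. We may assume that Proposition 1 holds on $U$.

By (i), $\Phi$ is an immersion on $U$. Hence $\psi$ is a local diffeomorphism, its image is open, and $w'\in\Delta^\circ$. Moreover, $d\Phi$ has the same image at $(w',t')$ as at $(w,t)$. The stress $\omega=\omega(t)$ of (ii) annihilates this image, and $\langle\omega,\Phi\rangle=1$. It follows that

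$$\nabla E_\omega(t'^\ell)=0,\qquad E_\omega(t'^\ell)=1\qquad\text{for all }\ell.$$

Differentiating $E_\omega(t^\ell)=E_\omega(t'^\ell)=1$ along $U$ shows that the image of $d\omega$ is orthogonal to every $\tau(t^\ell)$ and every $\tau(t'^\ell)$.

Suppose $d\omega(h)=0$ for a variation $h$ of $t$. Differentiating $\nabla E_\omega(t^\ell)=0$ gives $\nabla^2E_\omega(t^\ell)h^\ell=0$, so $h=0$ by (ii). Thus $d\omega$ has rank $k(d-1)$. This equals the codimension in $\mathbb R^{kd}$ of $V=\operatorname{span}\{\tau(t^1),\dots,\tau(t^k)\}$. So the image of $d\omega$ is $V^\perp$, and each $\tau(t'^\ell)$ lies in $V$.

Fix $\ell$ and write $\tau(t'^\ell)=\sum_p\alpha_p\tau(t^p)$, with smooth coefficients. Pairing with $\omega$ gives $\sum_p\alpha_p=1$. Now differentiate along $U$ and reduce modulo $V$. The left side has rank at most $d-1$. By (i), the right side has rank $(d-1)\cdot\#\{p:\alpha_p\ne0\}$. So exactly one coefficient is nonzero, and $t'^\ell=t^p$ for some $p$.

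Finally, the $\tau(t^p)$ are independent and every $w_p$ is positive. Therefore $\Phi(w',t')=\Phi(w,t)$ forces $(w',t')$ to be a relabeling of $(w,t)$, a contradiction. ∎

### 6.3 Recovery from anchors

Call $a\in(\mathbb R^k)^m$ *regular* if the following conditions hold.

- For each $\ell$, the numbers $a_1^\ell,\dots,a_m^\ell$ are distinct.
- The $k$ differences $a_1^\ell-a_2^\ell$ are distinct.
- The $2k$ vectors $(s'(x^\ell-a_j^\ell))_{j\le m}$ and $(s''(x^\ell-a_j^\ell))_{j\le m}$, $\ell\le k$, are independent at $x=0$, and hence for generic $x$.

A generic $a$ is regular, because the $2k$ functions $b\mapsto s'(b^\ell)$ and $b\mapsto s''(b^\ell)$ are linearly independent and $m\ge2k$. Below, we view $(w,a,x)$ as a parameter on $m+1$ items.

**Lemma 1.** *Let $w\in\Delta^\circ$, let $a$ be regular, and fix any $w'\in\Delta$ and $a'\in(\mathbb R^k)^m$. For almost every $x$, the equality $G_{w',a'}(x')=G_{w,a}(x)$ implies that $(w',a',x')$ is equivalent to $(w,a,x)$.*

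*Proof.* Otherwise, on an open set of generic $x$, there is a smooth selection $x\mapsto x'$ of counterexamples. Since $G_{w,a}$ is an immersion there, the selection has a local inverse $\varphi$, and $w'\in\Delta^\circ$. We have $G_{w,a}(\varphi(x'))=G_{w',a'}(x')$.

The mixed second derivatives of the right side vanish. So for $p\ne q$ and all $j$,

$$\sum_\ell w_\ell\Big[s''(\varphi^\ell-a_j^\ell)\,\partial_p\varphi^\ell\,\partial_q\varphi^\ell+s'(\varphi^\ell-a_j^\ell)\,\partial_p\partial_q\varphi^\ell\Big]=0 .$$

Regularity gives $\partial_p\varphi^\ell\,\partial_q\varphi^\ell=0$. Each row of the invertible Jacobian of $\varphi$ thus has exactly one nonzero entry. After relabeling, $\varphi^\ell$ depends locally only on $z=x'^\ell$.

Fix $\ell$ and drop it from the notation. Differentiating in $z$ gives $w\,\dot\varphi(z)\,s'(\varphi(z)-a_j)=w's'(z-a'_j)$, so $\dot\varphi>0$. Since $1/s'(u)=4\cosh^2(u/2)$,

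$$\cosh\frac{\varphi(z)-a_j}2=\kappa(z)\cosh\frac{z-a'_j}2,\qquad\kappa=\sqrt{w\dot\varphi/w'} .\tag{4}$$

As $z$ varies, the vectors on the left span the plane generated by $(e^{a_j/2})_j$ and $(e^{-a_j/2})_j$. This plane must equal the corresponding plane for $a'$. Hence there are constants such that

$$e^{a'_j/2}=\alpha_1e^{a_j/2}+\alpha_2e^{-a_j/2},\qquad e^{-a'_j/2}=\alpha_3e^{a_j/2}+\alpha_4e^{-a_j/2}.$$

The product of these expressions equals $1$ at three or more distinct values $a_j$. This forces $\alpha_1\alpha_3=\alpha_2\alpha_4=0$ and $\alpha_1\alpha_4+\alpha_2\alpha_3=1$. So $a'_j=\pm a_j+\text{const}$, with the same sign for all $j$.

Shift $a'$ and $z$ to remove the constant. Comparing the coefficients of $e^{\pm a_j/2}$ in (4) gives $\kappa=1$ and $\varphi(z)=\pm z$. Since $\dot\varphi>0$, the sign is $+$, and then $w=w'$. This holds for every $\ell$, so the two parameters are equivalent, a contradiction. ∎

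### 6.4 Initialization

**Proposition 3.** *Under Assumption 1, after relabeling, $\|\xi^{(0)}-\xi^*\|_\infty\to0$ in probability.*

*Proof.* **Part I: The spectral step.** We have $\mathbb EY=P^*$. The centered summands of $Y$ have norm $O(d^2/N)$ and total variance $O(d^3/N)$. By matrix Bernstein, $\|Y-P^*\|\le C\varepsilon d$ w.h.p.

Let $q=\lceil1/\varepsilon\rceil$. Partition $[-B,B]^k$ into at most $q$ equal cubes, and round the first argument of $F_{w^*}$ to their centers. This gives a matrix $P_0$ of rank at most $q$ with $\|P_0-P^*\|_F\le Cdq^{-1/k}$. Expanding $\|Y-\hat P\|_F^2\le\|Y-P_0\|_F^2$ yields

$$\|\hat P-P^*\|_F^2\le\|P_0-P^*\|_F^2+2\sqrt{2q}\,\|Y-P^*\|\,\|\hat P-P_0\|_F .$$

Hence $\|\hat P-P^*\|_F\le Cd(\sqrt\varepsilon+\varepsilon^{1/k})=o(d)$ w.h.p.

**Part II: The anchors.** Put $a^*=(\theta^*_{A_j})_{j\le m}$. The anchors are independent of $\hat P$, so $\frac1d\sum_{i,j}(\hat P-P^*)_{iA_j}^2\to0$ in probability. Compare the minimizer $(w,a,(x_i))$ of Step 2 with the grid point nearest to the truth. This gives

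$$\frac1d\sum_i\big|G_{w^*,a^*}(\theta_i^*)-G_{w,a}(x_i)\big|^2\to0\tag{5}$$

in probability. We deduce that, after relabeling,

$$|w-w^*|+\frac1d\sum_i|x_i-\bar x-\theta_i^*|\to0\tag{6}$$

in probability.

First consider deterministic sequences for which (5) holds and $a^*$ converges to a regular $a^\infty$. Any subsequence has a further subsequence along which $(w,a)\to(w',a')$ and the empirical law of the pairs $(\theta_i^*,x_i)$ converges to some $\nu$. The first marginal of $\nu$ is $\mu$. By (5), $G_{w^*,a^\infty}(x)=G_{w',a'}(x')$ for $\nu$-almost every $(x,x')$.

Since $\mu$ has a density, Lemma 1 shows that $(w',a',x')$ is equivalent to $(w^*,a^\infty,x)$ for $\nu$-almost every $(x,x')$. By regularity, the relabeling and the shift are determined by $a'$ and $a^\infty$, so they do not depend on $x$. As $\mu$ has mean zero, the shift is the limit of $\bar x$. This proves (6) for such sequences.

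The random $a^*$ converges in law to $\mu^{\otimes m}$, which is carried by regular tuples. The extended continuous mapping theorem (Appendix A) now gives (6) in probability.

**Part III: Refitting.** Condition on the first $N'$ comparisons and the anchors. W.h.p., every item is involved in at least $N/(2d)\gg\log d$ of the remaining comparisons. Apply Hoeffding's inequality on a fixed fine net of points $x$, and take a union bound over the items. Since $F$ is Lipschitz, the averaged criterion of Step 3 is within $o_P(1)$ of its conditional mean, uniformly in $i$ and $x$.

By (6) and weak convergence, this mean equals $\Lambda(x,\theta_i^*)+o_P(1)$, uniformly, plus a term that does not depend on $x$. Here

$$\Lambda(x,x_0)=\int\big(F_{w^*}(x,b)-F_{w^*}(x_0,b)\big)^2d\mu(b).$$

If $\Lambda(x,x_0)=0$, then by analyticity $\sum_\ell w_\ell^*[s(x^\ell-b^\ell)-s(x_0^\ell-b^\ell)]=0$ for all $b$. Each summand is then constant, and it tends to zero at infinity, so $x=x_0$. By continuity and compactness, $\max_i|\theta_i^{(0)}-\theta_i^*|\to0$ in probability. ∎

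### 6.5 Curvature of the likelihood

Define

$$L_r(\xi)=-\log F_w(\theta_{i_r},\theta_{j_r}),\qquad f(\xi)=\frac dN\sum_{r=1}^NL_r(\xi)+\frac d2|\bar\theta|^2 .$$

For a direction $(h,v)$ with $\sum_\ell v_\ell=0$, let $dP_{ij}$ be the derivative of $P_{ij}$ at $\xi^*$. Let $H=\mathbb E\nabla^2f(\xi^*)$. By the information identity, $H=H_0+H_1$, where $H_0$ and $H_1$ have the quadratic forms

$$\frac d{\binom d2}\sum_{i<j}\frac{(dP_{ij})^2}{P^*_{ij}(1-P^*_{ij})}\qquad\text{and}\qquad d\,|\bar h|^2 .$$

The score $S=-\nabla f(\xi^*)$ has mean zero and covariance $\frac dNH_0$.

**Lemma 2.** *The matrix $J(x)$ is positive definite for every $x$. For large $d$, $cI\preceq H\preceq CI$.*

*Proof.* The coordinates of $\nabla_xF_{w^*}(x,b)$ are $w_\ell^*s'(x^\ell-b^\ell)$. They are linearly independent analytic functions of $b$, so $J(x)\succ0$. The upper bound on $H$ follows from $|dP_{ij}|\le C(|h_i|+|h_j|+|v|)$.

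For the lower bound, call a tuple of points $(b_1,\dots,b_K)$ *good* if the following two conditions hold.

- For all directions $(h_1,\dots,h_K,v)$, the derivatives of $F_w(b_j,b_{j'})$ at $w^*$ satisfy
$$\sum_{j,j'}\big(dF(b_j,b_{j'})\big)^2>c_1\Big(\min_{u\in\mathbb R^k}\sum_j|h_j-u|^2+|v|^2\Big)$$
whenever the right side is nonzero.
- For all $x\in[-B,B]^k$, we have $\sum_j\nabla_xF_{w^*}(x,b_j)\nabla_xF_{w^*}(x,b_j)^\top\succ c_1I$.

Draw the $b_j$ independently from $\mu$, with $K\ge m$. Almost surely, the first condition holds for some $c_1>0$, by Proposition 1(i) applied to each subset $\{1,\dots,2k,j\}$. The second holds with probability close to one for large $K$, by the uniform law of large numbers.

We can therefore fix $K$ and $c_1$ so that the good tuples form an open set of $\mu^{\otimes K}$-measure above $1/2$. By weak convergence, for large $d$, at least half of the $K$-tuples of items are good.

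Let $A$ be a good tuple of items, and let $u$ attain the minimum above. For any item $i$, we have $dP_{ij}=\langle\nabla_xF_{w^*}(\theta_i^*,\theta_j^*),h_i-h_j\rangle+O(|v|)$. The second condition and then the first give

$$|h_i-u|^2+|v|^2\le C\Big(\sum_{j\in A}(dP_{ij})^2+\sum_{j,j'\in A}(dP_{jj'})^2\Big).$$

Sum over $i$ and average over good $A$. This yields

$$\sum_i|h_i-\bar h|^2+d|v|^2\le\frac Cd\sum_{i,j}(dP_{ij})^2 .$$

Adding $d|\bar h|^2$ to both sides finishes the proof. ∎

Let $\mathcal R_i$ be the set of comparisons involving item $i$. Define the linear map $Z_r(h,v)=(h_{i_r}-h_{j_r},v)$.

**Lemma 3.** *W.h.p., $\max_i|\mathcal R_i|\le3N/d$, and*

$$\frac dN\sum_r|Z_r\zeta|^2\le6\|\zeta\|^2\quad\text{for all directions }\zeta.\tag{7}$$

*Moreover, $\|\nabla^2f(\xi)-H\|\le C(\|\xi-\xi^*\|_\infty+\varepsilon)$ for all $\xi$ with $\|\xi-\xi^*\|_\infty\le\frac12\min_\ell w_\ell^*$.*

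*Proof.* The first claim is a Chernoff bound, and it implies (7). In the stated region, $L_r$ is a function of $Z_r\xi$ whose derivatives up to order three are bounded. So (7) gives $\|\nabla^2f(\xi)-\nabla^2f(\xi^*)\|\le C\|\xi-\xi^*\|_\infty$.

Next, $\|Z_r\|^2\le2$ and $\mathbb EZ_r^\top Z_r\preceq(C/d)I$. The centered summands of $\nabla^2f(\xi^*)$ therefore have norm $O(d/N)$ and total variance $O(d/N)$. Matrix Bernstein gives $\|\nabla^2f(\xi^*)-H\|\le C\varepsilon$ w.h.p. ∎

Choose $\rho_0$ small, and let $\mathcal B^*=\{\xi:\|\xi-\xi^*\|_\infty\le2\rho,\ w\in\Delta\}$. By Lemmas 2 and 3, w.h.p. $f$ is $c$-strongly convex on $\mathcal B^*$. Let $\hat\xi$ be its minimizer on $\mathcal B^*$. Strong convexity and first-order optimality give

$$c\|\xi-\hat\xi\|^2\le\langle\nabla f(\xi),\xi-\hat\xi\rangle\qquad\text{for all }\xi\in\mathcal B^*.\tag{8}$$

### 6.6 Entrywise error

**Proposition 4.** *W.h.p., $\|\hat\xi-\xi^*\|_\infty\le C\varepsilon$.*

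*Proof.* We have $\mathbb E\|S\|^2\le Cd^2/N=Cd\varepsilon^2/\log d$. Markov's inequality and (8) give, w.h.p.,

$$\|S\|\le\sqrt d\,\varepsilon,\qquad\|\hat\xi-\xi^*\|\le C\sqrt d\,\varepsilon.\tag{9}$$

In particular, $|\hat w-w^*|\le C\varepsilon$.

Fix an item $i$. Write $f=f_{-i}+f_i$, where $f_i=\frac dN\sum_{r\in\mathcal R_i}L_r$. Let $\xi^{[i]}$ minimize $f_{-i}$ over $\mathcal B^*\cap\{\theta_i=\theta_i^*\}$, chosen as a function of the comparisons outside $\mathcal R_i$. Put $\delta=\hat\xi-\xi^{[i]}$ and $u=\|\xi^{[i]}-\xi^*\|/\sqrt d$.

Let $\delta_{-i}$ be $\delta$ with its $i$th row set to zero. Since $\xi^{[i]}+\delta_{-i}$ is feasible for the problem defining $\xi^{[i]}$, we have $\langle\nabla f_{-i}(\xi^{[i]}),\delta_{-i}\rangle\ge0$. The derivative of $f_{-i}$ in $\theta_i$ comes only from the penalty. It equals $\bar\theta^{[i]}$, which has norm at most $u$. So (8) gives

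$$c\|\delta\|\le\|\nabla f_i(\xi^{[i]})\|+u.\tag{10}$$

Condition on the set $\mathcal R_i$ and on the comparisons outside it. The terms $\nabla L_r(\xi^{[i]})$, $r\in\mathcal R_i$, are then i.i.d. and bounded. Given the opponent $j$, the score at $\xi^*$ has mean zero. So the conditional mean of a term has norm at most $C(|\theta_j^{[i]}-\theta_j^*|+|w^{[i]}-w^*|)$. The average of this bound over $j$ is at most $Cu$.

On the event $|\mathcal R_i|\le3N/d$, the vector Hoeffding inequality therefore gives

$$\|\nabla f_i(\xi^{[i]})\|\le C(u+\varepsilon)$$

with conditional probability at least $1-d^{-2}$. By (9), $u\le\|\delta\|/\sqrt d+C\varepsilon$. Substituting both bounds into (10) yields $\|\delta\|\le C\varepsilon$ for large $d$. Since $|\hat\theta_i-\theta_i^*|\le\|\delta\|$, a union bound over $i$ completes the proof. ∎

### 6.7 Proof of main results

*Proof of Theorem 1.* (a) Apply Proposition 2 to each set $\{1,\dots,2k,i\}$ with $i>2k$. For generic $\theta$, the differences $\theta_1^\ell-\theta_2^\ell$ are distinct. The relabeling and the shifts are therefore the same for all $i$.

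(b) After fixing the shifts, there are $k(d-1)+k-1$ parameters. This exceeds $\binom d2$ when $d\le2k$ and $k\ge2$. The analytic map $(w,\theta)\mapsto P$ has locally constant rank outside a null set. So its fiber through almost every point contains a curve, whereas each equivalence class is finite.

(c) Fix $w\in\Delta^\circ$, and let $a$ denote the scores of the first $m$ items, with the shifts fixed. Restrict $a$ to the generic set where it is regular and $M$ is invertible. On this set, $a\mapsto P(w,a)$ is a semialgebraic immersion, so its fibers are finite.

Consider the triples $(a,w',a')$ with $P(w',a')=P(w,a)$. Projecting to $(w',a')$ shows that they form a set of dimension at most $k(m-1)+k-1$. Since $a$ has dimension $k(m-1)$, for almost every $a$ the set $\mathcal Z$ of inequivalent competitors $(w',a')$ has dimension at most $k-1$.

Now add $k$ further items $x_1,\dots,x_k$. A competitor in $\mathcal Z$ extends to these items only if each $G_{w,a}(x_p)$ lies in the image of $G_{w',a'}$. By Lemma 1, this confines each $x_p$ to a set of dimension at most $k-1$. The tuples $(x_1,\dots,x_k)$ to which some competitor extends thus form a set of dimension at most

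$$(k-1)+k(k-1)<k^2 .$$

So, for almost every $\theta$, any competitor on these $3k+1$ items is equivalent to the truth on the first $m$. Apply this to each set $\{1,\dots,2k,i\}$, together with $k$ other items, and conclude as in (a). ∎

*Proof of Theorem 2.* The function $f$ is invariant under relabeling, so we may use the labeling given by Proposition 3. By Propositions 3 and 4, w.h.p. $\hat\xi\in\mathcal B\subset\mathcal B^*$. It remains to show that EM converges linearly to $\hat\xi$.

Write $q_r(\xi)$ for the posterior law of the type in comparison $r$. Up to an additive constant, the function minimized in Step 4 is

$$Q_t(\xi)=f(\xi)+\frac dN\sum_r\mathrm{KL}\big(q_r(\xi^{(t)})\,\|\,q_r(\xi)\big).$$

On $\mathcal B^*$, each divergence is a smooth nonnegative function of $Z_r\xi$, with bounded second derivatives, that vanishes at $\xi^{(t)}$. It is therefore at most $C|Z_r(\xi-\xi^{(t)})|^2$. By (7), for all $\xi\in\mathcal B$,

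$$f(\xi^{(t+1)})\le Q_t(\xi^{(t+1)})\le Q_t(\xi)\le f(\xi)+C\|\xi-\xi^{(t)}\|^2 .$$

Put $\Gamma_t=f(\xi^{(t)})-f(\hat\xi)$, so that $\Gamma_t\ge\frac c2\|\xi^{(t)}-\hat\xi\|^2$. Taking $\xi=(1-\alpha)\xi^{(t)}+\alpha\hat\xi$ and using convexity gives

$$\Gamma_{t+1}\le(1-\alpha+2C\alpha^2/c)\,\Gamma_t .$$

For a small constant $\alpha$, the factor is some $\gamma<1$. Since $\Gamma_0\le Cd$, the theorem follows. An inexact M-step only adds its error to the right side of this recursion. ∎

*Proof of Theorem 3.* Let $D$ be the block diagonal operator that is the identity on the weights and has the diagonal blocks $D_i$ of $H_0$ on the items. By weak convergence and equicontinuity, $D_i=2J(\theta_i^*)+o(1)$ uniformly in $i$. In particular, $cI\preceq D\preceq CI$.

In orthonormal coordinates, the entries of $H-D$ have the following sizes:

- $O(1/d)$ between two item coordinates;
- $O(d^{-1/2})$ between an item coordinate and a weight coordinate;
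- $O(1)$ between two weight coordinates.

Hence $\|H-D\|_F\le C$.

Define $\tilde\xi=\xi^*+D^{-1}S$. Hoeffding's inequality for each item, and (9) for the weights, give $\|\tilde\xi-\xi^*\|_\infty\le C\varepsilon$ w.h.p. So $\tilde\xi\in\mathcal B^*$, and Lemma 3 gives

$$\nabla f(\tilde\xi)=(H-D)D^{-1}S+O(\varepsilon\|S\|).$$

The covariance of $S$ is at most $(Cd/N)I$. Therefore $\mathbb E\|(H-D)D^{-1}S\|^2\le Cd/N$, and $\|S\|=O_P(d/\sqrt N)$. By (8),

$$\|\hat\xi-\tilde\xi\|=o_P(d/\sqrt N).\tag{11}$$

It remains to evaluate $\|\tilde\theta-\theta^*\|_F^2$. Its mean is

$$\frac dN\sum_i\operatorname{tr}D_i^{-1}=(1+o(1))\,\frac{d^2}{2N}\int\operatorname{tr}J(x)^{-1}d\mu(x).$$

It is a quadratic form $S^\top WS$ with $\|W\|\le C$. Also, $S$ is a sum of $N$ i.i.d. centered vectors $\zeta_r$ of norm at most $Cd/N$, with covariance $\Sigma\preceq(Cd/N^2)I$. Its variance is therefore

$$N\operatorname{Var}(\zeta_1^\top W\zeta_1)+2N(N-1)\operatorname{tr}\big((W\Sigma)^2\big)\le C\Big(\frac{d^4}{N^3}+\frac{d^3}{N^2}\Big)=o\Big(\frac{d^4}{N^2}\Big).$$

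Chebyshev's inequality and (11) complete the proof. ∎

## Appendix A: Probability tools

**Matrix Bernstein** (Tropp, 2015). Let $X_r$ be independent centered $n\times n$ matrices with $\|X_r\|\le K$. Suppose $\sum\mathbb EX_rX_r^\top$ and $\sum\mathbb EX_r^\top X_r$ have norm at most $v$. Then $\|\sum X_r\|\le C(\sqrt{vu}+Ku)$ with probability at least $1-2ne^{-u}$, for an absolute constant $C$.

**Vector Hoeffding** (Pinelis, 1994). For $n$ independent centered Euclidean vectors of norm at most $K$, we have $\mathbb P(|\sum X_r|\ge u)\le2e^{-u^2/(2nK^2)}$.

**Extended continuous mapping** (van der Vaart, 1998, Theorem 18.11). Let $X_d\to X$ in law. Suppose $g_d(x_d)\to0$ whenever $x_d\to x$, along any subsequence, with $x$ in a set that contains $X$ almost surely. Then $g_d(X_d)\to0$ in probability. In Proposition 3, $X_d$ consists of $a^*$ and the left side of (5). The function $g_d$ is the largest value of the left side of (6), under the best labeling, that is compatible with $X_d$.

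**Van Trees** (Gill and Levit, 1995). Consider a regular model with Fisher information $I(\vartheta)$. Let the prior be a product of smooth densities on intervals, vanishing at the endpoints, with Fisher information $I_0$. Then every estimator satisfies $\mathbb E|\hat\vartheta-\vartheta|^2\ge\operatorname{tr}(\mathbb EI(\vartheta)+I_0)^{-1}$.

## Appendix B: Minimax lower bound

**Proposition 5.** *Under Assumption 1, let $\Theta_d$ be the set of centered $\theta$ with $\|\theta-\theta^*\|_\infty\le\varepsilon$. Even if $w^*$ is known, every estimator $\check\theta$ satisfies*

$$\sup_{\theta\in\Theta_d}\mathbb E_\theta\min_\pi\|\pi\check\theta-\theta\|_F^2\ge(1-o(1))\,\frac{d^2}{2N}\int\operatorname{tr}J(x)^{-1}d\mu(x),$$

*where $\pi$ ranges over relabelings of the components.*

*Proof.* We first remove the minimum over $\pi$. Relabel $\check\theta$ to be closest to $\theta^*$, and project it onto the $\ell_\infty$ ball of radius $\varepsilon$ around $\theta^*$. The new estimator has error at most $2\varepsilon\sqrt{kd}$.

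The columns of $\theta^*$ are at mutual distance at least $c\sqrt d$. So if the original error, under the best labeling, was below $2\varepsilon\sqrt{kd}$, then for large $d$ we have chosen that labeling. In either case the error has not increased.

Draw the entries of $\vartheta$ independently from cosine-squared densities of half-width $\varepsilon/2$ around those of $\theta^*$. Let $\theta\in\Theta_d$ be $\vartheta$ after centering; it gives the same law of the data. The prior information per entry is $O(\varepsilon^{-2})=o(N/d)$. Given the other rows, the data carry information $\frac{2N}d(J(\theta_i^*)+o(1))$ about $\vartheta_i$, uniformly.

Applying the van Trees inequality to each row and summing gives the claimed bound for $\mathbb E\|\check\theta-\vartheta\|_F^2$. Finally, $\mathbb E\|\vartheta-\theta\|_F^2\le k\varepsilon^2=o(d^2/N)$, so the same bound holds for $\theta$. ∎
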